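\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\MGL}{\mathrm{MGL}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\title{Cobordism and the Chow ring of the classifying stack of an algebraic torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
F. Sala determined the Chow ring $A^*(BT)$ for the algebraic tori $T$ having a resolution $0\to T\to Q\to P\to 0$ by special tori, and showed that it can differ from the ring of Galois invariants of the split Chow ring.

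We prove that for these tori the difference disappears in algebraic cobordism, which gives a closed formula for $A^*(BT)$ in terms of the character lattice. We then go beyond special resolutions. We determine all the Chow groups of $BT$ when $Q$ is a permutation torus and $Q/T$ is any torus of dimension at most three. In characteristic zero we determine the Chow ring and the cobordism ring of $BT$ for every torus $T$ of dimension at most three. The answers contain a new term, which comes from $R$-equivalence.
\end{abstract}

\section*{Introduction}

We compute the Chow groups of the classifying stack for a class of algebraic tori which need not have a resolution by special tori. In characteristic zero this class contains all tori of dimension three. The main tool is a Galois descent theorem for algebraic cobordism.

Let $T$ be a torus over a field $k$, split by a finite Galois extension $L$ with group $\Gamma$, and let $\widehat T$ be its character lattice. We write $A^*_T$ for the Chow ring of $BT$ in the sense of B. Totaro \cite{To}. Extension of scalars gives the base-change homomorphism $A^*_T\to\Sym(\widehat T)^\Gamma$.

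By a result of N. Karpenko \cite{Ka}, this map is bijective for permutation tori. For general $T$ the group $A^2_T$ was studied by S. Blinstein and A. Merkurjev \cite{BM}, and F. Scavia \cite{Sc} found torsion in it. F. Sala \cite{Sa} gave a presentation of $A^*_T$ when there is a resolution $0\to T\to Q\to P\to0$ by special tori, that is, by direct factors of permutation tori. He showed that even then base change can fail to be injective or surjective. C. Demarche and H. Long \cite{DL} have since related the torsion of $A^3_T$ to cohomological invariants of degree four. We know of no published computation of $A^*_T$ in all degrees outside Sala's class. The $K$-theory of tori is much better understood \cite{MP,BCJR}.

Let $\LL=\Z[a_1,a_2,\dots]$ be the Lazard ring, with $\deg a_i=-i$ and $a_1=[\mathbb P^1]$. Let $\Lambda_T=\LL[[\widehat T]]$ be the formal group ring \cite{CPZ}. It contains an element $x_\lambda$ of degree $1$ for each $\lambda\in\widehat T$, with $x_{\lambda+\lambda'}$ the formal sum of $x_\lambda$ and $x_{\lambda'}$, and it is the graded power series ring on the elements attached to a basis. Let $I$ be its augmentation ideal. In characteristic zero $\Lambda_T$ is the cobordism ring $\Omega^*_{T_L}$ of $BT_L$ \cite{LM,De}. We set
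\[
\cH^n_T=\varprojlim_m H^1\bigl(\Gamma,(\Lambda_T/I^m)^{n-1}\otimes L^*\bigr),\qquad
\cA^*_T=\Lambda_T^\Gamma\,\widehat\otimes_\LL\,\Z,\qquad
\cR^*_T=\cH^*_T\,\widehat\otimes_\LL\,\Z,
\]
where $M\widehat\otimes_\LL\Z$ is the quotient of $M$ by the closure of $\LL^{<0}M$. None of these objects depends on the choice of $L$, and $\cA^*_T$ depends only on the $\Gamma$-lattice $\widehat T$.

\begin{main}\label{A}
Let $T$ have a resolution by special tori. Then $A^*_T\simeq\cA^*_T$ as graded rings. If $\operatorname{char}k=0$, the base-change homomorphism $\Omega^*_T\to\Lambda_T^\Gamma$ is an isomorphism.
\end{main}

The next two theorems drop the special resolution. For an element $\mu$ of a $\Gamma$-set, $k_\mu$ denotes the fixed field of its stabilizer $\Gamma_\mu$. We write $S(k)/R$ for the group of $R$-equivalence classes of a torus $S$, and $T^\circ$ for the dual of $T$.

\begin{main}\label{B}
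Let $k$ be any field, and let $0\to T\to Q\to S\to0$ be an exact sequence of tori with $Q$ a permutation torus and $\dim S\le3$. There is a ring homomorphism $A^*_T\to\cA^*_T$ which fits, for every $n$, in a split exact sequence of groups
\[
0\to\bigoplus_\mu S(k_\mu)/R\to A^n_T\to\cA^n_T\to0 .
\]
Here $\mu$ runs over the $\Gamma$-orbits of monomials of degree $n-3$ in a permutation basis of $\widehat Q$.
\end{main}

\begin{main}\label{C}
Let $\operatorname{char}k=0$ and let $T$ be any torus of dimension at most $3$. There are isomorphisms of graded rings
\[
\Omega^*_T\simeq\Lambda_T^\Gamma\oplus\cH^*_T,\qquad A^*_T\simeq\cA^*_T\oplus\cR^*_T,
\]
where the second summands are ideals of square zero with their natural module structures. Moreover $\cR^n_T=0$ for $n\le2$, $\cR^3_T\simeq T^\circ(k)/R$, and every $\cR^n_T$ is a quotient of a finite sum of groups $T^\circ(k')/R$ with $k\subseteq k'\subseteq L$.
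\end{main}

We do not obtain a formula for all tori. We reduce the descent statement behind these theorems, for an arbitrary torus, to the same statement for one projective toric variety, and we show that it fails for a torus of dimension ten.

The idea of explaining torsion in Chow groups through cobordism is due to Totaro \cite{To}, and was applied to twisted forms by A. Vishik and N. Yagita \cite{VY}. We also use Sala's stratification, Karpenko's decomposition of Weil restrictions, and Merkurjev's work on zero-cycles on three-dimensional tori \cite{Me}.

Section 1 contains the main new ingredient, an equivariant splitting property of formal group rings. In Section 2 we deduce that descent passes along torsors under permutation tori, and we make the reduction to toric varieties. Section 3 treats toric threefolds, and Section 4 proves the three theorems. In Section 5 we compute $\cR^*_T$ for a maximal torus of $PGL_4$ and give the example in dimension ten.

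\section{Splitting the formal group ring of a torus}

From now on $L$ splits all the tori under consideration. In this section we fix an exact sequence of tori
\begin{equation}\label{res}
0\to T\to G\to P\to0,
\end{equation}
where $P$ is a permutation torus and $G$ is arbitrary. Let $z_1,\dots,z_s\in\Lambda_G$ be the elements attached to a permutation basis of $\widehat P$. The letter $J$ will denote a nonempty subset of $\{1,\dots,s\}$, and $z_J=\prod_{i\in J}z_i$. Let $q=|\Gamma|$.

For a ring $W$ with a formal group law, consider the $\Gamma$-equivariant complex
\[
C(W):\qquad\bigoplus_J W[[\widehat G]]\xrightarrow{\ d\ }W[[\widehat G]]\xrightarrow{\ d\ }W[[\widehat T]],
\]
placed in degrees $2,1,0$. The first map sends $(b_J)$ to $\sum z_Jb_J$. A \emph{contraction} is an additive map $h$ of degree one with $dh+hd=1$ in degrees $0$ and $1$. The $z_i$ are part of a system of coordinates, so contractions exist. The problem is to find equivariant ones.

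\begin{lemma}\label{finite}
Suppose that $W$ is finite and that the formal group law has finite height over each residue field. Then $C(W)$ has a continuous equivariant contraction.
\end{lemma}

\begin{proof}
We may assume that $W$ is local. Put $B=W[[\widehat G]]$ and $B_0=W[[\widehat T]]$. Summing the conjugates of a retraction, we get an equivariant map $\pi:\widehat G\to\widehat P$ which is multiplication by $q$ on $\widehat P$. The map
\[
\widehat G\oplus\widehat P\to\widehat T\oplus\widehat P,\qquad(g,p)\mapsto(\bar g,\pi(g)+p)
\]
is surjective, and its kernel consists of the pairs $(p,-qp)$. It induces an equivariant isomorphism
\[
B[[y_1,\dots,y_s]]/([q](y_i)-z_i)\simeq B_0[[y_1,\dots,y_s]],
\]
where $\Gamma$ permutes the $y_i$. Setting $y=0$ on the right gives back $d:B\to B_0$.

The series $[q](y)$ has some finite order $e\ge1$ over the residue field. By Weierstrass division, the left side is a free $B$-module on the monomials $y^\nu$ with $0\le\nu_i<e$. This basis is permuted by $\Gamma$. For $b\in B_0\subset B_0[[y]]$, let $h(b)\in B$ be the coefficient of $1$ in $b$. The map $h$ is additive, continuous and equivariant, and setting $y=0$ gives $dh(b)=b$.

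Every $b\in B$ now has a unique expansion $\sum_{\nu\in\mathbb N^s}h(b_\nu)z^\nu$, where the $b_\nu\in B_0$ depend continuously on $b$. We define the $J$-component of $h(b)$ as the sum of the terms $h(b_\nu)z^\nu/z_J$ over all $\nu$ with support $J$.
\end{proof}

The universal law has infinite height, but a finite part of it cannot be distinguished from a law of large finite height. Fix $n\in\Z$, and consider the complexes of $\Gamma$-lattices
\[
C_m:\qquad\bigoplus_J(\Lambda_G/I^m)^{n-|J|}\to(\Lambda_G/I^m)^n\to(\Lambda_T/I^m)^n .
\]

\begin{proposition}\label{split}
For every $m$ there are $m'\ge m$ and an equivariant additive map $h$ such that the projection $p:C_{m'}\to C_m$ equals $dh+hd$ in degrees $0$ and $1$. Hence every additive functor from $\Gamma$-lattices to abelian groups takes $(C_m)_m$ to a right exact sequence of pro-groups.
\end{proposition}

\begin{proof}
We first solve the problem modulo $q^2$. Let $D=m+s+|n|$ and consider the finite graded ring $W=\LL/(q^2,\LL^{<-D})$. Choose $t$ with $2^t-1>D$. Define an ungraded homomorphism $\theta:\LL\to W$ as follows. For $j\le D$ put $\theta(a_j)=a_j$. For each prime $\ell\mid q$, send $a_{\ell^t-1}$ to the idempotent of the $\ell$-primary factor of $W$. Send the other generators to $0$.

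Modulo $\ell$ and decomposable elements, the coefficient of $y^{\ell^t}$ in $[\ell](y)$ is a nonzero multiple of $a_{\ell^t-1}$. So the law defined by $\theta$ has finite height over each residue field, and Lemma \ref{finite} applies to it.

Modulo $I^m$ a formal group ring involves only the $a_j$ with $j<m$. Thus $W[[\widehat G]]/I^m$ is the graded ring $\Lambda_G/(I^m,q^2,\LL^{<-D})$, and likewise for $T$. In degrees between $n-s$ and $n$ it coincides with $\Lambda_G/(I^m,q^2)$. Taking homogeneous components, we obtain continuous equivariant maps of complexes
\[
\varprojlim C_{m'}\xrightarrow{\ \theta\ }C(W)\to C_m/q^2
\]
whose composition is the projection. The contraction of $C(W)$ gives a null-homotopy of this projection in degrees $0$ and $1$. By continuity it comes from an equivariant map $\bar h:C_{m'}\to C_m/q^2$ for some $m'$.

We conclude by the standard argument of Maranda. Lift $\bar h$ to an additive map $C_{m'}\to C_m$, and let $h'$ be $1/q$ times the sum of its conjugates. Then $h'$ is integral, equivariant and congruent to $\bar h$ modulo $q$. Hence $p-dh'-h'd=qp'$ in degrees $0$ and $1$, where $p'$ is equivariant and commutes with $d$. Let $u$ be the sum of the conjugates of an arbitrary contraction of $C_m$, so that $du+ud=q$. Then $h=h'+up'$ has the required property.
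\end{proof}

\section{Galois descent and torsors under permutation tori}

Throughout the paper, statements about the cobordism of varieties or stacks assume $\operatorname{char}k=0$. For a smooth quasi-projective $Y$ we have $\Omega^*(Y)\otimes_\LL\Z=A^*(Y)$ and $\Omega^n(Y)=0$ for $n>\dim Y$ \cite{LM}, and $\Omega^n(Y)=\MGL^{2n,n}(Y)$ \cite{Le}. Put
\begin{gather*}
\Lambda^n(Y)=\Omega^n(Y_L),\qquad\cK^n(Y)=\ker\bigl(\Omega^n(Y)\to\Lambda^n(Y)\bigr),\\
\cH^n(Y)=H^1\bigl(\Gamma,\MGL^{2n-1,n}(Y_L)\bigr).
\end{gather*}
There is a homomorphism
\[
\alpha:\cK^n(Y)\to\cH^n(Y),
\]
the usual edge map of Galois descent. Given a class in $\cK^n(Y)$, choose a null-homotopy $\gamma$ of it over $L$ and take the cocycle $\sigma\mapsto\sigma\gamma-\gamma$. This construction makes sense for any motivic spectrum and is natural in the spectrum. So $\alpha$ commutes with pull-backs and projective push-forwards, and
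\begin{equation}\label{linear}
\alpha(xy)=x_L\cdot\alpha(y)\qquad\text{for }x\in\Omega^*(Y),\ y\in\cK^*(Y).
\end{equation}
If $Y_L$ is projective and cellular, then $\MGL^{2n-1,n}(Y_L)=\Lambda^{n-1}(Y)\otimes L^*$. For a point this is proved in \cite[\S7]{Sp}, and the general case follows from \cite{NZ}.

For the quotient of $Y$ by a torus $G$ we apply these definitions to the approximating varieties $(Y\times U_m)/G$. We obtain towers, which we regard in each degree as pro-groups. They depend only on the stack $[Y/G]$, and functorially so, because the same is true of the ind-scheme of approximations up to $\mathbb A^1$-homotopy (see the proof of \cite[Theorem 1.3]{To}). Since $BT_L$ is approximated by products of projective spaces, we have
\begin{equation}\label{towers}
\Lambda^n(BT)=\bigl((\Lambda_T/I^m)^n\bigr)_m,\qquad
\cH^n(BT)=\bigl(H^1(\Gamma,(\Lambda_T/I^m)^{n-1}\otimes L^*)\bigr)_m .
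\end{equation}
For a tower $M$ of graded $\LL$-modules we write $\overline M=M\otimes_\LL\Z$. Each term of our towers vanishes in large degrees, so this operation preserves sequences which are right exact in each degree as pro-groups. The tower $\overline\Omega{}^n(BT)$ is the constant pro-group $A^n_T$.

We say that a variety or a quotient stack $Y$ \emph{has descent} if $\Omega^n\to(\Lambda^n)^\Gamma$ is an epimorphism and $\alpha$ is an isomorphism for $Y\times\Spec k'$, for all $n$ and all $k\subseteq k'\subseteq L$. We then have exact sequences
\begin{equation}\label{descent}
0\to\cH^n(Y)\to\Omega^n(Y)\to\Lambda^n(Y)^\Gamma\to0 .
\end{equation}
By Shapiro's lemma, the condition for $k'$ can be checked after replacing the base field by $k'$. Descent passes to retracts.

The following lemma is, for Chow groups, a form of \cite[Theorem 2.1]{Sa}. The proof uses the same stratification.

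\begin{lemma}\label{torsor}
Let $E\to M$ be a torsor under the permutation torus $P$, with $M$ smooth and quasi-projective. The sequence
\[
\bigoplus_{J\bmod\Gamma}\Omega^{n-|J|}(M_{k_J})\xrightarrow{\ \sum\tr(z_J\,\cdot\,)\ }\Omega^n(M)\to\Omega^n(E)\to0
\]
is exact. The same holds for Chow groups in any characteristic.
\end{lemma}

\begin{proof}
Let $V\to M$ be the vector bundle attached to the standard representation of $P$. Over $L$ it is a sum of $s$ line bundles, and $E\subset V$ is the locus where no coordinate vanishes. Let $V_J\subset V_{k_J}$ be the subbundle where the coordinates in $J$ vanish. The class $z_J$ in the statement is the top Chern class of $V_{k_J}/V_J$.

Let $Z_j\subset V$ be the locus where at least $j$ coordinates vanish. The map $\coprod V_J\to Z_j$, with $J$ ranging over the orbits of subsets of size $j$, is finite, and it is an isomorphism outside $Z_{j+1}$. By localization and descending induction on $j$, every class on $Z_1$ is a sum of push-forwards from the $V_J$. The localization sequence for $Z_1\subset V$ and homotopy invariance finish the proof.
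\end{proof}

\begin{proposition}\label{transfer}
In the situation of \eqref{res}, if $BG$ has descent then so does $BT$. Moreover there are exact sequences
\begin{equation}\label{Hseq}
\bigoplus_{J\bmod\Gamma}\cH^{n-|J|}(BG\times\Spec k_J)\to\cH^n(BG)\to\cH^n(BT)\to0 .
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{torsor} to the $P$-torsor $BT\to BG$, and denote the resulting sequence by $\Omega_2\to\Omega_1\to\Omega_0\to0$. Over $L$ it becomes $(C_m)_m$. By \eqref{towers} and Proposition \ref{split}, the sequences
\[
\Lambda_2^\Gamma\to\Lambda_1^\Gamma\to\Lambda_0^\Gamma\to0,\qquad\cH_2\to\cH_1\to\cH_0\to0
\]
are exact. The second one is \eqref{Hseq}.

By hypothesis $0\to\cK_i\to\Omega_i\to\Lambda_i^\Gamma\to0$ is exact for $i=1,2$. Taking cokernels, we see that $\Omega_0\to\Lambda_0^\Gamma$ and $\operatorname{coker}(\cK_2\to\cK_1)\to\cK_0$ are epimorphisms. The composition of the latter with $\alpha:\cK_0\to\cH_0$ is an isomorphism, since $\cK_i\simeq\cH_i$ for $i=1,2$. Hence $\alpha$ is an isomorphism. The same argument works over every $k'$.
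\end{proof}

Now let $S$ be any torus. Choose a smooth projective toric compactification $X$, given by a $\Gamma$-invariant fan \cite{CHS}, and let $e\in X(k)$ be the identity of $S$. There is an exact sequence
\begin{equation}\label{flasque}
0\to F\to Q_X\to S\to0,
\end{equation}
where $\widehat Q_X$ is the permutation lattice of boundary divisors and $\widehat F=\operatorname{Pic}X_L$. By \cite{CS}, the torus $F$ is flasque, so every extension of $\widehat F$ by a permutation lattice splits, and the connecting map induces an isomorphism $S(k)/R\simeq H^1(k,F)$. The Cox construction extends $Q_X\to S$ to a $Q_X$-equivariant $F$-torsor $U\to X$, where $U$ is open in the standard representation of $Q_X$.

\begin{lemma}\label{cells}
Let $Q\to S$ be a homomorphism from a permutation torus. Then $[X/Q]$ is approximated by smooth projective varieties whose Chow motives and cobordism motives are sums of Tate twists of the motives of the $X_{k_\mu}$. Here $\mu$ runs over orbits of monomials in a permutation basis of $\widehat Q$, and
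\[
A^n_Q(X)=\bigoplus_\mu A^{n-\deg\mu}(X_{k_\mu}).
\]
The restriction $A^n_Q(X)\to A^n(X)$ is the identity on the summand $\mu=1$.
\end{lemma}

\begin{proof}
As in \cite{Ka}, approximate $BQ$ by the Weil restriction which becomes $(\mathbb P^m)^r$ over $L$, where $r=\dim Q$. For $\mu\in\{0,\dots,m\}^r$, consider the locus where the first nonzero coordinate of the $i$-th point has index $\mu_i$ for all $i$. The union of its conjugates is an affine space over $k_\mu$ of codimension $\sum\mu_i$. Normalizing these coordinates to $1$ trivializes the $Q$-torsor over it.

So the associated bundle with fibre $X$ has a filtration by closed subsets whose strata are products of the $X_{k_\mu}$ with affine spaces. We apply the motivic decomposition of relative cellular varieties, \cite[Theorem 66.2]{EKM} for Chow motives and \cite{NZ} for cobordism. The summand $\mu=1$ corresponds to the open stratum.
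\end{proof}

We say that $T$ is \emph{controlled by $S$} if there is a sequence \eqref{res} in which $G$ is a direct factor of $F\times Q_1$ for some permutation torus $Q_1$.

In this case $BG$ is a retract of $[X/(Q_X\times Q_1)]$, with $Q_1$ acting trivially. Indeed the torsor $U$ defines a map $[X/Q_X]\to BF$. Its restriction to $[S/Q_X]=BF$ is an automorphism, because $F$ acts by translations on the fibre over $e$.

\begin{theorem}\label{reduction}
If $X$ has descent, then $BT$ has descent for every torus $T$ controlled by $S$. If $0\to T\to Q\to S\to0$ is exact and $Q$ is a permutation torus, then $T$ is controlled by $S$.
\end{theorem}

\begin{proof}
The map $\alpha$ commutes with correspondences, so $[X/(Q_X\times Q_1)]$ has descent by Lemma \ref{cells}. Hence so does its retract $BG$, and Proposition \ref{transfer} applies.

For the second statement take $G=Q\times_SQ_X$ and $P=Q_X$. The sequence $0\to F\to G\to Q\to0$ splits, as $F$ is flasque.
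\end{proof}

\section{Toric threefolds}

In this section $\dim S=3$. Let $\tilde A_0(X)\subset A^3(X)$ be the group of zero-cycle classes of degree zero. We use the following results, which hold over any field.
\begin{itemize}
\item The map $K_0(X)\to K_0(X_L)^\Gamma$ is an isomorphism, and $K_0(X_L)$ is a direct summand of a permutation lattice \cite[\S5]{MP}.
\item The map $s\mapsto[s]-[e]$ is an isomorphism $S(k)/R\simeq\tilde A_0(X)$ \cite{Me}.
\item Tori of dimension at most $2$ are rational \cite{Vo}. Hence so are isotropic tori of dimension $3$. The group $S(k)/R$ vanishes if $S$ is rational or is split by a cyclic extension \cite{CS}.
\end{itemize}
Let $K\subset K_0(X_L)$ be the lattice of classes with rank and Euler characteristic zero. The next lemma follows the $K$-theoretic method of \cite{Me}.

\begin{lemma}\label{Ktheory}
The lattice $K$ is a direct summand of a permutation lattice, and there is an exact sequence
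\[
0\to\widehat F^\vee\to K\to\widehat F\to0 .
\]
The map $A^*(X)\to A^*(X_L)^\Gamma$ is surjective with kernel $\tilde A_0(X)$.
\end{lemma}

\begin{proof}
We have $K_0(X_L)=\Z[\mathcal O_X]\oplus\Z[\mathcal O_e]\oplus K$. Since $X_L$ is cellular, the quotients of the topological filtration $K_0^{(j)}$ are its Chow groups. This gives the sequence, as $A^1(X_L)=\widehat F$ and $A^2(X_L)=\widehat F^\vee$.

The last statement is clear in degrees $0$, $1$ and $3$, because $X$ has a rational point. The group $K_0^{(2)}$ is the kernel of the rank and the determinant, so
\[
K_0^{(2)}(X)=K_0^{(2)}(X_L)^\Gamma=\Z[\mathcal O_e]\oplus A^2(X_L)^\Gamma .
\]
Finally $K_0^{(3)}(X)=\Z[\mathcal O_e]$ and $A^2(X)=K_0^{(2)}(X)/K_0^{(3)}(X)$.
\end{proof}

\begin{proposition}\label{threefold}
The variety $X$ has descent, and $\overline\cH(X)$ maps isomorphically onto $A^*(X)_\tors=\tilde A_0(X)$. This group is killed by $2$.
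\end{proposition}

\begin{proof}
Since the base field is arbitrary, it is enough to treat $k'=k$.

\emph{The image of base change.} Choose homogeneous $b_i\in\Omega^*(X)$ whose images form a basis of $A^*(X_L)^\Gamma$. The filtration of $\Lambda(X)$ by the submodules $\LL\cdot\Lambda^{\ge j}(X)$ has quotients $\LL\otimes A^j(X_L)$. Hence the $b_i$ give an $\LL$-basis of $\Lambda(X)^\Gamma$. Together with $\tilde A_0(X)\subset A^3(X)=\Omega^3(X)$ they generate $A^*(X)$, and therefore they generate the $\LL$-module $\Omega^*(X)$. So
\[
\Omega^*(X)=\bigoplus_i\LL b_i\oplus\cK(X),\qquad\cK(X)=\LL\cdot\tilde A_0(X),\qquad\overline\cK(X)=\tilde A_0(X).
\]

\emph{Relations in the kernel.} Let $s\in S(k)$ and $x=[\mathcal O_s]\in K_0(X)$. For $j>0$ the cobordism Chern class $c_j(x)$ vanishes outside $s$, so it equals $\lambda_j[s]$ with $\lambda_j\in\LL^{j-3}$. By translation, $\lambda_j$ does not depend on $s$. Since $[\mathcal O_s]=[\mathcal O_e]$, we get $\lambda_j([s]-[e])=0$.

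Riemann--Roch gives $\lambda_3=2$. To find $\lambda_2$, map to $K_0$. There $a_1$ becomes $1$, and $c_2(x)$ becomes $\gamma^2(x^\vee)$ with $x^\vee=-x$. From $x^2=0$ and $\psi^2x=8x$ we get $\gamma^2(-x)=3x$, so $\lambda_2=3a_1$. Thus both $2$ and $a_1$ kill $\tilde A_0(X)$. With $\LL'=\Z[a_2,a_3,\dots]$, the map
\begin{equation}\label{onto}
\LL'\otimes\tilde A_0(X)\to\cK(X)
\end{equation}
is therefore surjective.

\emph{The group $\cH(X)$.} Let $M\subset\Lambda(X)$ be the common kernel of the restriction to $e$ and of the push-forward to the point. Then $\Lambda(X)=\LL\cdot1\oplus\LL[e]\oplus M$, and $M$ is free on lifts of bases of $A^1(X_L)$ and $A^2(X_L)$. So $M^2=\widehat F^\vee$, there is an exact sequence $0\to a_1M^2\to M^1\to\widehat F\to0$, and
\[
M=(\LL\otimes M^1)\oplus(\LL'\otimes M^2)
\]
as $\LL'[\Gamma]$-modules. The map from cobordism to $K_0$ sends $M^1$ to $K$, and it is bijective on the two graded pieces. So $M^1\simeq K$ is a summand of a permutation lattice. Hilbert's Theorem 90 now gives
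\[
\cH(X)=\LL'\otimes\cH^3(X),\qquad\cH^3(X)=H^1(\Gamma,A^2(X_L)\otimes L^*)=H^1(\Gamma,F(L)).
\]
In view of \eqref{onto}, it remains to prove that $\alpha$ is bijective in degree $3$.

\emph{Degree three.} By the last formula we may compute $\alpha$ in motivic cohomology. Duality gives $H^{6-i,3}(X)=\operatorname{Hom}(\Z[i],\mathrm M(X))$, where $\mathrm M(X)$ is the Voevodsky motive. The torus $F$ is a homotopy invariant \'etale sheaf with transfers. So the torsor $U$ defines a morphism $\mathrm M(X)\to R\epsilon_*F[1]$, where $\epsilon$ is the map from the \'etale to the Nisnevich site.

For $i=0$ this morphism is the map $A^3(X)\to H^1(k,F)$ which evaluates $U$ on zero-cycles. For $i=1$ and over $L$ it is the identification $A^2(X_L)\otimes L^*=F(L)$, as one checks on characters of $F$. For $R\epsilon_*F[1]$ the map $\alpha$ is, up to sign, the usual isomorphism $H^1(k,F)\to H^1(\Gamma,F(L))$. By naturality, $\alpha([s]-[e])$ is up to sign the class of the fibre of $Q_X\to S$ over $s$. Thus $\pm\alpha$ is the composition $\tilde A_0(X)\simeq S(k)/R\simeq H^1(k,F)$.
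\end{proof}

To split the sequence \eqref{descent} we will need a generic field over which its first term vanishes.

\begin{lemma}\label{generic}
Let $N$ be a lattice of rank $3$ and $\Gamma\subset GL(N)$ a finite group. Let $L_0$ be the function field of the affine space $N\otimes\Q$, let $k_0=L_0^\Gamma$, and let $S$ be the $k_0$-torus with cocharacter lattice $N$. Then $S(k_0)/R=0$.
\end{lemma}

\begin{proof}
The group is killed by $2$, so by restriction and corestriction we may assume that $\Gamma$ is a $2$-group. We may also assume that $\Gamma$ is not cyclic and that $S$ is not rational. In particular $N$ is indecomposable and $N^\Gamma=0$.

The maximal finite subgroups of $GL_3(\Z)$ are the symmetry groups of the hexagonal lattice and of the primitive, face-centred and body-centred cubic lattices. The first two lattices decompose under a Sylow $2$-subgroup. In the last two cases there are coordinates in which
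\[
N=\Z^3+\Z(\tfrac12,\tfrac12,\tfrac12)
\]
and the Sylow subgroup is the group $D_4\times C_2$ of signed permutations preserving the third axis. (For the face-centred lattice use the basis $e_1+e_2$, $e_1-e_2$, $2e_3$.) So we assume $\Gamma\subseteq D_4\times C_2$. Let $\tau_\pm$ be the reflections $(t_1,t_2,t_3)\mapsto(\pm t_2,\pm t_1,t_3)$.

The torus $S'$ with cocharacter lattice $\Z^3$ is rational, and it is a double cover of $S$. We have an exact sequence
\[
S'(k_0)\to S(k_0)\xrightarrow{\ \partial\ }k_0^*/k_0^{*2}\to H^1(k_0,S').
\]
Given $s\in S(k_0)=(N\otimes L_0^*)^\Gamma$, it suffices to find an $R$-trivial point with the same image under $\partial$.

Call a prime divisor $D$ of the affine space \emph{bad} if the valuation $\lambda=v_D(s)\in N$ does not lie in $\Z^3$. Then $\lambda$ has three nonzero coordinates and is fixed by $\Gamma_D$. So $\Gamma_D$ is trivial or generated by one of the $\tau_\pm$. The mirror of a reflection in $\Gamma$ is never bad, since its stabilizer contains the centralizer of the reflection, which has order at least $4$.

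Let $D$ be bad, with equation $f$. Multiplying $f$ by the equation of the mirror of $\Gamma_D$ if necessary, we can make it $\Gamma_D$-invariant. The point $\prod_{g\in\Gamma/\Gamma_D}g\lambda\otimes gf$ comes from a permutation torus, so it is $R$-trivial. Dividing $s$ by it removes one orbit of bad divisors and creates none. We may thus assume that there are no bad divisors.

Over $L_0$ the map $\partial$ is $N\otimes L_0^*\to(N/\Z^3)\otimes L_0^*$. Hence
\[
\partial s=(-1)^\varepsilon rh^2,\qquad\varepsilon\in\{0,1\},\quad r\in\Q_{>0},\quad h\in L_0^*,
\]
and $gh=(-1)^{\chi(g)}h$ for a character $\chi:\Gamma\to\mathbb F_2$.

Let $\psi:\Gamma'\to\mathbb F_2$ be a character of a subgroup. The quaternion class $(\psi,\partial s)$ over $L_0^{\Gamma'}$ is the image of
\[
(\psi\chi+\varepsilon\psi^2,\ \beta\psi\otimes r)\in H^2(\Gamma',\mathbb F_2)\oplus\bigl(H^2(\Gamma',\Z)\otimes\Q_{>0}\bigr)=H^2(\Gamma',\Q^*),
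\]
where $\beta$ is the Bockstein. This group injects into the Brauer group, because $L_0^*/\Q^*$ is a permutation module.

Let $c$ be the character of $\Gamma$ on the third axis. Let $d_1,d_2$ be the characters of the diagonal subgroup $\Delta\subseteq\Gamma$ on the first two axes. All three are nonzero, since $N^\Gamma=0$. As $\partial s$ dies in $H^1(k_0,S')$, we have $(\psi,\partial s)=0$ for $\psi=c,d_1,d_2$. The mod $2$ cohomology ring of an elementary abelian $2$-group is a domain. So $r$ is a square, and
\[
c(\chi+\varepsilon c)=0,\qquad\chi|_\Delta=\varepsilon d_1=\varepsilon d_2 .
\]

Suppose that $\varepsilon=1$. If $\Gamma\ne\Delta$, the representation on the first two coordinates is induced from $\chi|_\Delta$, so it is a sum of two quadratic characters. In any case $\Gamma$ is elementary abelian, and therefore $\chi=c$. The homomorphism $g\mapsto(-1)^{\chi(g)}g$ is then trivial on $\Delta$, and its image lies in $\langle\tau_+\rangle$ or $\langle\tau_-\rangle$. So $\Gamma$ acts through $\chi$ on one of the vectors $(\frac12,\pm\frac12,\frac12)$. On the corresponding one-dimensional subtorus of $S$, the double cover is the squaring map. Its point $-1$ is $R$-trivial and has $\partial(-1)=-h^2=\partial s$.

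Suppose that $\varepsilon=0$. If $\chi=0$ then $\partial s=1$ and we are done. Otherwise $\ker\chi=\Delta$ and $c\chi=0$. So $\Gamma$ is not elementary abelian, and its image in $D_4$ is $C_4$ or $D_4$. In the first case $\Gamma=C_4\times C_2$, and $c\chi\ne0$ by the K\"unneth formula, a contradiction.

In the second case the elements of $\Gamma$ lying over $\tau_\pm$ are involutions on which $\chi\ne0$, so $c$ vanishes on them. This forces $\Gamma$ to be the subgroup of $D_4\times C_2$ consisting of matrices with an even number of minus signs. It permutes the four vectors $(\pm\frac12,\pm\frac12,\pm\frac12)$ with an even number of minus signs, which generate $N$ and have sum zero. So $S$ is the quotient of a four-dimensional permutation torus by the scalars. It is open in $\mathbb P^3$, again a contradiction.
\end{proof}

\section{The Chow ring of $BT$}

We first prove what the three theorems have in common.

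\begin{proposition}\label{common}
Let $T$ be controlled by a torus $S$ of dimension $3$, through a sequence \eqref{res}. There is a surjective ring homomorphism $\rho:A^*_T\to\cA^*_T$ whose kernel is the image of $(A^*_G)_\tors$. It commutes with regular extensions of $k$.

If $\operatorname{char}k=0$, then $BT$ has descent and
\begin{equation}\label{Rformula}
\overline\cH{}^n(BT)=\operatorname{coker}\Bigl(\bigoplus_{J\bmod\Gamma}\bigl(A^{n-|J|}_{G_{k_J}}\bigr)_\tors\to(A^n_G)_\tors\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $Q\to S$ be a homomorphism from a permutation torus. By Lemmas \ref{cells} and \ref{Ktheory}, the map $A^n_Q(X)\to A^n_{Q_L}(X_L)^\Gamma$ is surjective, with kernel
\begin{equation}\label{torsion}
A^n_Q(X)_\tors=\bigoplus_{\deg\mu=n-3}S(k_\mu)/R .
\end{equation}
Passing to the retract $BG$, we get $A^*_G/(A^*_G)_\tors=\Sym(\widehat G)^\Gamma$, and likewise over every $k'$. By Lemma \ref{torsor}, the quotient of $A^*_T$ by the image of $(A^*_G)_\tors$ is the ring
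\begin{equation}\label{presentation}
\Sym(\widehat G)^\Gamma\Big/\sum_J\tr_{\Gamma_J}^\Gamma\bigl(z_J\Sym(\widehat G)^{\Gamma_J}\bigr).
\end{equation}
We have to identify it with $\cA^*_T$. Both rings depend only on the lattices, and $\Gamma$ is a Galois group over some field of characteristic zero. So we may assume $\operatorname{char}k=0$.

By Proposition \ref{threefold} and Theorem \ref{reduction}, $BT$ has descent. The map $\overline\cH\to A^*$ is an isomorphism onto the torsion subgroup for $X$, hence for $[X/Q]$, hence for $BG$. So \eqref{Rformula} follows from \eqref{Hseq}. Reducing \eqref{descent} modulo $\LL^{<0}$, we see that the tower $\overline{\Lambda(BT)^\Gamma}$ is isomorphic in each degree to the constant pro-group \eqref{presentation}.

It remains to compare this tower with $\cA^*_T$. In each degree the image of $\Lambda_T^\Gamma$ in $(\Lambda_T/I^m)^\Gamma$ has finite index, since it contains the norms. So the tower $(\Lambda_T/I^m)^\Gamma$ satisfies the Mittag-Leffler condition, and it is isomorphic to the tower $\Lambda_T^\Gamma/(\Lambda_T^\Gamma\cap I^m)$. The reduction of the latter has surjective transition maps and is pro-constant in each degree. It is therefore eventually constant in each degree, with value $\cA^*_T$.
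\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Multiplying both terms of the resolution by a special torus, we obtain a sequence \eqref{res} with $G$ special. So $T$ is controlled by $S=\Gm^3$. All the groups $S(k')/R$ vanish. Hence $(A^*_G)_\tors=0$ by \eqref{torsion}, and $\rho$ is an isomorphism.

In characteristic zero $\cH$ vanishes for the $X_{k'}$, hence for $BG$, hence for $BT$ by \eqref{Hseq}. We conclude by passing to the limit in \eqref{descent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $\dim S<3$ we multiply $Q$ and $S$ by a split torus. The groups $S(k_\mu)/R$ vanish both before and after this change. So let $\dim S=3$, and take $G=Q\times_SQ_X$ as in Theorem \ref{reduction}. Let $\Theta$ be the group \eqref{torsion}.

The map $BT\to BG$ factors as
\begin{equation}\label{factor}
BT=[S/Q]\subset[X/Q]=[U/G]\to BG .
\end{equation}
So the kernel of $\rho$ in degree $n$ lies in the image of $\Theta$. Conversely, an element of $\Theta$ is the class of a torsor under $\prod_\mu R_{k_\mu/k}F$. It dies over the function field of this torsor, which is a regular extension of $k$, so $\rho$ kills its image. Thus $\Theta\to A^n_T\to\cA^n_T\to0$ is exact.

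Define a retraction $r:A^n_Q(X)\to\Theta$ by projecting to the summands $A^3(X_{k_\mu})$ and applying $z\mapsto z-\deg(z)[e]$. It is induced by correspondences, so it commutes with transfers. It suffices to show that $r$ factors through $A^n_T$.

The kernel of the surjection $A^n_Q(X)\to A^n_T$ is generated by subvarieties supported on the boundary. The generic point of such a subvariety lies in the stratum of a nonzero cone $\sigma$ of the fan. Its residue field contains $k_\sigma$, so its class is a transfer from $k_\sigma$. The sum of the primitive generators of $\sigma$ is a nonzero cocharacter defined over $k_\sigma$. Hence $S$ is isotropic over $k_\sigma$, and the target of $r$ vanishes over this field. So $r$ kills these classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose first that $\dim T=3$. Take for $L$ the minimal splitting field, and let $S=T^\circ$. The cocharacter lattices in \eqref{flasque} give an exact sequence $0\to\widehat F^\vee\to\widehat Q_X\to\widehat T\to0$. Push it out along the map $\widehat F^\vee\to K$ of Lemma \ref{Ktheory}. We get a lattice $M$ with exact sequences
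\[
0\to K\to M\to\widehat T\to0,\qquad0\to\widehat Q_X\to M\to\widehat F\to0 .
\]
The second one splits. Choose $K'$ such that $K\oplus K'$ is a permutation lattice, and add $K'$ to the first two terms of the first sequence. This gives a sequence \eqref{res} with $\widehat G=\widehat F\oplus\widehat Q_X\oplus K'$. So $T$ is controlled by $T^\circ$, and $BT$ has descent. By \eqref{linear}, the ideal $\cH(BT)\subset\Omega(BT)$ has square zero and carries its natural module structure.

Next we split \eqref{descent}. Let $L_0/k_0$ be the extension of Lemma \ref{generic} for $N=\widehat T$, and let $T_0$ be the $k_0$-torus with character lattice $\widehat T$. The lemma applies to all subgroups of $\Gamma$. So $\cH(BT_0)=0$, as in the proof of Theorem \ref{A}, and $\Omega(BT_0)\simeq\Lambda(BT)^\Gamma$.

Let $\tilde k$ be the fixed field of the diagonal action of $\Gamma$ on the function field of $N\otimes L$. It contains $k$ and $k_0$, and $T$ and $T_0$ agree over it. By Galois descent for vector spaces, $\tilde k$ is purely transcendental over $k$. Such an extension does not change $\Omega^*$. Indeed, for $V$ open and nonempty in an affine space, $\Omega^*(Y)\to\Omega^*(Y\times V)$ is surjective and is split by a rational point. Hence
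\[
\Lambda(BT)^\Gamma\simeq\Omega(BT_0)\to\Omega(BT_{\tilde k})\simeq\Omega(BT)
\]
is a section of \eqref{descent} which respects the $\LL$-algebra structures.

Passing to the limit gives the formula for $\Omega^*_T$, and applying $\widehat\otimes_\LL\Z$ gives the formula for $A^*_T$. It also identifies $\cR^n_T$ with $\overline\cH{}^n(BT)$, since both are the kernel of $A^n_T\to\cA^n_T$. By \eqref{Rformula} and \eqref{torsion}, $\cR^n_T$ is a quotient of a finite sum of groups $S(k')/R$, it vanishes for $n\le2$, and $\cR^3_T=(A^3_G)_\tors$.

To compute the last group, write $BG$ as a retract of $[X/Q]$ with $Q=Q_X\times Q_1$. Since $F$ is a factor of $G$, we have injections
\[
(A^3_F)_\tors\hookrightarrow(A^3_G)_\tors\hookrightarrow A^3_Q(X)_\tors=\tilde A_0(X).
\]
Their composition is the pull-back along the map $X\to BF$ defined by $U$. We show that it is surjective.

Since $U$ is open in a representation, any $z\in\tilde A_0(X)$ lifts to some $x\in A^3_F$. Over $k_0$ the map $A^3_F\to\Sym^3(\widehat F)^\Gamma$ is surjective. So $x=x_0+x_1$, where $x_0$ comes from $k_0$ through $\tilde k$ and $x_1$ is torsion. The restriction of $x_0$ to $X$ has degree zero and comes from $k_0$, so it vanishes by Lemma \ref{generic}. Hence $x_1$ lifts $z$, and $\cR^3_T\simeq S(k)/R$.

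If $\dim T<3$, then $BT$ is a retract of $B(T\times\Gm^j)$ with $j=3-\dim T$. The dual of $T\times\Gm^j$ is isotropic. So $BT$ has descent and $\cH(BT)=0$, and the theorem follows.
\end{proof}

In particular, for $\dim T\le3$ and $\operatorname{char}k=0$, we have $A^*_T=\cA^*_T$ whenever $k$ has cohomological dimension at most one. Over number fields and local fields the groups $T^\circ(k')/R$ are finite \cite{CS}, so every $\cR^n_T$ is finite.

\section{Torsion classes coming from $R$-equivalence}

Let $\operatorname{char}k=0$, and let $L/k$ be biquadratic with $\Gamma=\langle\sigma,\tau\rangle$. Consider the maximal torus $T=R_{L/k}\Gm/\Gm$ of $PGL_4$. Its dual $S$ is the norm one torus of $L/k$.

\begin{proposition}\label{example}
We have $\cR^n_T\simeq(S(k)/R)^{j+1}$ if $n=4j+3$ with $j\ge0$, and $\cR^n_T=0$ otherwise.
\end{proposition}

\begin{proof}
Let $Q=(R_{L/k}\Gm)^2$. The map $Q\to S$, $(u,v)\mapsto u^{1-\sigma}v^{1-\tau}$, is surjective on cocharacters, so its kernel $G$ is a torus of dimension $5$. The cocharacter module of $G$ is generated inside $\Z[\Gamma]^2$ by
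\[
p_1=(1+\sigma,0),\qquad p_2=(0,1+\tau),\qquad w=(1-\tau,\sigma-1).
\]
The submodule generated by $w$ is $\Z[\Gamma]$ modulo the norm element, which is the cocharacter lattice of $T$. The quotient has rank $2$ and is generated by the classes of $p_1$ and $p_2$, which are invariant. So there is an exact sequence $0\to T\to G\to\Gm^2\to0$.

Apply the proof of Theorem \ref{B} to $0\to G\to Q\to S\to0$. The map $\overline\cH([X/Q])\to\overline\cH(BG)$ is surjective by \eqref{Hseq} and \eqref{factor}. It is injective because $\Theta\to A^n_G$ is. So $\overline\cH{}^n(BG)$ is given by \eqref{torsion}.

If $k_\mu\ne k$ then $L/k_\mu$ is cyclic and $S(k_\mu)/R=0$. The invariant monomials are the products of powers of two monomials of degree $4$. Thus $\overline\cH{}^n(BG)$ has the stated form. Finally, in \eqref{Hseq} for $P=\Gm^2$ we have $k_J=k$ and $|J|\le2$. After reduction modulo $\LL^{<0}$ the first map vanishes for degree reasons, so $\overline\cH(BT)=\overline\cH(BG)$.
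\end{proof}

Over a $p$-adic field $S(k)/R=\Z/2$ \cite{CS}. So $\cR^*_T\ne0$, and by the proof of Theorem \ref{A} this torus has no resolution by special tori.

We end by showing that the sequence \eqref{descent} does not extend to all tori.

\begin{proposition}
There is a torus of dimension $10$ whose classifying stack does not have descent.
\end{proposition}

\begin{proof}
Keep the notation above, and let $L_1,L_2,L_3$ be the quadratic subfields of $L$. The cocharacters of $G$ are also generated by $p_1$, $p_2$ and $p_3=-(1+\sigma\tau)(1,\sigma)$, since $w=-\tau p_1-p_2-p_3$. These three elements are fixed by $\sigma$, $\tau$ and $\sigma\tau$ respectively, and their six conjugates have sum zero. Comparing ranks, we get
\[
G=\Bigl(\prod_jR_{L_j/k}\Gm\Bigr)\Big/\Gm,\qquad H^1(k,G)=\bigcap_j\operatorname{Br}(L_j/k).
\]
The $G$-torsor $Q\to S$ thus defines a class $\xi\in\operatorname{Br}(S)[2]$ which is split by each $L_j$. The residue field of any boundary point of $X$ contains some $L_j$, since no nonzero cone is $\Gamma$-invariant. So $\xi$ extends to $X$ and vanishes at the boundary points. Every element of $H^1(k,G)$ is a value of $\xi$ on $S(k)$, as $H^1(k,Q)=0$.

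Now take $k=\mathbb C(u_1,v_1,u_2,v_2)$. For $i=1,2$ let $G_i$, $S_i$, $X_i$ and $\xi_i$ be attached to $k(\sqrt{u_i},\sqrt{v_i})$. The quaternion algebra $(u_i,v_i)$ is split by the three quadratic subfields, so it equals $\xi_i(s_i)$ for some $s_i\in S_i(k)$. Put $z_i=[s_i]-[e]$.

Evaluation of the unramified class $\xi_1\cup\xi_2$ on zero-cycles of $X_1\times X_2$ kills the boundary. It gives a map $A^6(S_1\times S_2)\to H^4(k,\Z/2)$, which sends $z_1\times z_2$ to $(u_1,v_1,u_2,v_2)\ne0$.

By Lemma \ref{cells}, on every approximating variety of $BG_i$ there is a class in $\cK^3$ which restricts to $z_i$ on the fibre $S_i$. By \eqref{linear} the product of these two classes lies in the kernel of $\alpha$, and it restricts to $z_1\times z_2\ne0$. So $\alpha$ is not a monomorphism for $B(G_1\times G_2)$.
\end{proof}

This example uses a field of cohomological dimension four. We do not know whether $A^*_T\simeq\cA^*_T$ for every torus over a field of cohomological dimension one.

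\end{document}
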